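\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbf C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\CAC}{\operatorname{CAC}}

\begin{document}

\title[Aronszajn null and CAC null sets]{A short proof that Aronszajn null and CAC null sets coincide in infinite-dimensional Carnot groups}
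\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eldredge, Gordina, Le Donne and Li showed that the Aronszajn null subsets of an infinite-dimensional Carnot group are exactly the Borel sets on which all translated infinite convolutions of absolutely continuous (CAC) measures vanish. We give a short proof. After passing to a complete metric that places a given Borel set at distance one from its complement, we obtain both the convergence of a convolution and its concentration on the set from a single estimate. The proof needs neither a tree of approximating sets nor a density theorem. A small variation recovers the description of the same null sets by heat kernel measures on Heisenberg-like groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infinite-dimensional Banach space has no Lebesgue measure, so the words ``almost everywhere'' in a statement such as Rademacher's theorem have to be given a new meaning there. Aronszajn \cite{Aronszajn} did this with sets that split into countably many pieces, each negligible on all lines in a prescribed direction. Phelps \cite{Phelps} used the sets on which all non-degenerate Gaussian measures vanish. A theorem of Cs\"ornyei \cite{Csornyei}, presented also in \cite[Chapter 6]{BL}, says that in a separable Banach space these classes of Borel sets agree with each other and with the class of cube null sets.

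This paper is about the non-commutative form of Cs\"ornyei's theorem. Its setting is the following class of groups, due to Le Donne, Li and Moisala \cite{LLM}.

\begin{definition}[Metric scalable group]
Let $G$ be a topological group with identity $e$, whose topology comes from a left-invariant distance $d$. We call $G$ a \emph{metric scalable group} if it is equipped with a continuous map $(t,g)\mapsto\delta_t(g)$ from $\R\times G$ to $G$ such that $\delta_t$ is an automorphism for $t\neq0$, $\delta_0\equiv e$, and
\[
\delta_s\circ\delta_t=\delta_{st},\qquad d(\delta_t(p),\delta_t(q))=|t|\,d(p,q)
\]
for all $s,t\in\R$ and $p,q\in G$.
\end{definition}

\begin{definition}[Infinite-dimensional Carnot group]
A \emph{filtration} of a metric scalable group is an increasing sequence of closed subgroups with dense union, each of which is a finite-dimensional Carnot group whose dilations are the restrictions of the $\delta_t$. A metric scalable group is an \emph{infinite-dimensional Carnot group} if it is complete and has a filtration.
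\end{definition}

Aronszajn's definition carries over to these groups (Definition~\ref{d.aron}). As a substitute for cube measures, Eldredge, Gordina, Le Donne and Li \cite{EGLL} introduced CAC measures, which are translates of infinite convolutions of absolutely continuous measures on the subgroups of a filtration (Definition~\ref{d.cac}). Our purpose is to give a simpler proof of their main result.

\begin{theorem*}[Theorem~\ref{t.main}]
In every infinite-dimensional Carnot group, the Aronszajn null Borel sets are exactly the CAC null Borel sets.
\end{theorem*}

The difficulty is to find a CAC measure that charges a given set $E$ which is not Aronszajn null. Like \cite{Csornyei,EGLL}, we pick a base point outside an exceptional set and then choose the factors of the convolution one at a time. The obstacle to this plan is that a Borel set may lose its mass in a weak limit. In \cite[Section 5]{EGLL}, following Cs\"ornyei, it is overcome by building a tree of Borel subsets of $E$ whose closures along each branch intersect inside $E$. An exceptional set is attached to each node of the tree and each finite sequence of rational scales, and a density point argument shows that these sets are negligible. A branch and a sequence of scales are then chosen together. Separate lemmas make the convolutions converge, and the portmanteau theorem carries the mass to the limit.

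We instead change the metric. There is a complete separable metric $\rho$ on $G$, with a finer topology, in which $E$ is at distance $1$ from its complement. It is then enough to find $x\in E$ and independent random factors $\xi_n$, with absolutely continuous laws, for which
\[
\sum_{n=0}^\infty\mathbb E\,\rho(x\xi_{n+1}\xi_n\cdots\xi_1,\;x\xi_n\cdots\xi_1)<1.
\]
Indeed, this inequality makes the products converge and puts their limit in $E$ with positive probability. The factors are obtained by restricting fixed measures to small balls for an averaged version of $\rho$. All we need is that these balls have positive measure, and this follows from separability.

The change of topology is a textbook fact \cite[Theorem 13.1]{Kechris}. The averaged metrics come from viewing a point $x$ as the measurable function $g\mapsto xg$, a device long familiar in the study of measurable group actions; compare \cite{Mackey}. What is new here is their use in place of the construction described above. The easy direction of the theorem is proved essentially as in \cite{EGLL}. That paper also quotes a finite-dimensional proposition from \cite{LLM}, for which we include a proof. Thus no result of \cite{Csornyei,EGLL,LLM} is assumed.

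With little extra work the method also gives the second equivalence of \cite{EGLL}. Here, as in that paper, we rely on the positivity of the heat kernel density proved in \cite{DEM}.

\begin{theorem*}[Theorem~\ref{t.heat}]
In every infinite-dimensional Heisenberg-like group, the Aronszajn null Borel sets are exactly the heat kernel null Borel sets.
\end{theorem*}

Section~\ref{s.prelim} collects definitions and standard facts, and Section~\ref{s.cac} proves the main theorem. The later sections are not needed for that proof. Section~\ref{s.families} shows that the factors can be drawn from families fixed in advance, Section~\ref{s.heat} applies this to heat kernels, and Section~\ref{s.questions} records two questions that we leave open.

\section{Preliminaries}\label{s.prelim}

Throughout, $G$ is an infinite-dimensional Carnot group. In particular, it is a Polish group.

\subsection{Infinite-dimensional Carnot groups}

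A finite-dimensional Carnot group is a connected, simply connected nilpotent Lie group with a stratified Lie algebra, and its dilation $\delta_t$ acts on the $j$th layer as multiplication by $t^j$. In exponential coordinates the group law is polynomial, and Lebesgue measure is a left and right Haar measure.

Let $V_1(G)$ be the set of $Y\in G$ such that $t\mapsto\delta_t(Y)$ is a homomorphism from $(\R,+)$ to $G$. Given a sequence $\cX=(X_1,X_2,\ldots)$ in $V_1(G)$, let $H_k$ be the closed subgroup generated by $\{\delta_t(X_i):t\in\R,\ i\leqslant k\}$. We call $\cX$ a \emph{Carnot-spanning set} if $(H_k)_k$ is a filtration of $G$.

\begin{definition}[Aronszajn null]\label{d.aron}
For $Y\in V_1(G)$, a Borel set $E\subseteq G$ belongs to $\cA(Y)$ if $\{t\in\R:x\delta_t(Y)\in E\}$ is Lebesgue null for every $x\in G$. The class $\cA(\cX)$ consists of the unions $\bigcup_iE_i$ with $E_i\in\cA(X_i)$. A Borel set is \emph{Aronszajn null} if it belongs to $\cA(\cX)$ for all Carnot-spanning sets $\cX$.
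\end{definition}

The class $\cA(\cX)$ is stable under countable unions, Borel subsets and left translations.

Fix a Carnot-spanning set $\cX$. Let $\vol_k$ be a Haar measure on $H_k$, and let $\lambda_k$ be a probability measure on $H_k$ with the same null sets. We regard both as measures on $G$, so that
\[
\lambda_k(x^{-1}B)=\lambda_k(\{h\in H_k:xh\in B\}).
\]
For Borel $B$ this is a Borel function of $x$, by Fubini's theorem. If it vanishes for all $x\in G$, we say that $B$ is \emph{$H_k$-null}.

The next lemma is standard. Its proof is the usual argument for the Chow--Sussmann orbit theorem \cite{Sussmann}.

\begin{lemma}\label{l.word}
For each $k$ there are $Y_1,\ldots,Y_m\in\{X_1,\ldots,X_k\}$ such that the preimage of every $\vol_k$-null Borel set under
\[
\Phi:\R^m\to H_k,\qquad\Phi(t)=\delta_{t_m}(Y_m)\cdots\delta_{t_1}(Y_1),
\]
is Lebesgue null.
\end{lemma}

\begin{proof}
We may assume that $H_k\neq\{e\}$. Write $\delta_t(X_i)=\exp(tv_i)$ for $i\leqslant k$. The $v_i$ generate $\Lie(H_k)$, since the exponential image of a subalgebra is a closed subgroup. Let $\Gamma$ be the group of finite products of elements $\exp(tv_i)$. The span of $\{\Ad_gv_i:g\in\Gamma,\ i\leqslant k\}$ is invariant under every $\Ad_{\exp(tv_j)}$, hence under every $\ad v_j$, and so it is all of $\Lie(H_k)$. Choose a basis $\Ad_{g_1}v_{i_1},\ldots,\Ad_{g_q}v_{i_q}$ with $g_j\in\Gamma$. Then
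\[
(s_1,\ldots,s_q)\mapsto\prod_{j=1}^qg_j\exp(s_jv_{i_j})g_j^{-1}
\]
has invertible differential at $0$. Expand each $g_j^{\pm1}$ as a product of elements $\exp(tv_i)$, and let all the parameters vary independently. This gives a map $\Phi$ of the required form whose differential is onto at some point. Being polynomial, $\Phi$ is a submersion on an open set of full measure. The lemma follows, because a submersion is locally a projection in suitable smooth coordinates.
\end{proof}

The following is a form of \cite[Proposition 3.12]{LLM}. The proof is the one familiar from the linear case \cite[Chapter 6]{BL}, with $\Phi$ in place of linear coordinates.

\begin{proposition}\label{p.finite}
Let $k\geqslant1$.
\begin{enumerate}
\item[(a)] Every set in $\cA(X_k)$ is $H_k$-null.
\item[(b)] For every Borel $B\subseteq G$, the set $\{x\in B:\lambda_k(x^{-1}B)=0\}$ belongs to $\cA(\cX)$. In particular, every $H_k$-null set belongs to $\cA(\cX)$.
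\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $N\in\cA(X_k)$ and $x\in G$, then right invariance and Fubini's theorem give
\[
\vol_k(x^{-1}N)=\int_{H_k}\int_0^1\mathbf 1_N(xh\delta_t(X_k))\dd t\dd\!\vol_k(h)=0.
\]

(b) Take $Y_1,\ldots,Y_m$ and $\Phi$ from Lemma~\ref{l.word}. Define Borel sets $B_0=B$ and
\[
B_j=\{x\in G:x\delta_t(Y_j)\in B_{j-1}\text{ for a set of $t$ of positive measure}\}.
\]
Each line $\{x\delta_t(Y_j):t\in\R\}$ either lies in $B_j$ or meets $B_{j-1}$ only for a null set of $t$. Hence $B_{j-1}\setminus B_j\in\cA(Y_j)$, and so $B\setminus B_m\in\cA(\cX)$. If $x\in B_m$, then by repeated use of Fubini's theorem $\{t\in\R^m:x\Phi(t)\in B\}$ has positive measure, and therefore $\lambda_k(x^{-1}B)>0$. So the set in (b) is a Borel subset of $B\setminus B_m$.
\end{proof}

\subsection{Convolutions and changes of topology}

The convolution $\mu*\nu$ of Borel probability measures on $G$ is the law of $\xi\zeta$, where $\xi$ and $\zeta$ are independent with laws $\mu$ and $\nu$. Weak convergence means convergence of the integrals of all bounded continuous functions, and it always refers to the original topology of $G$. If $\tau_n\to\tau$ weakly, then $\tau_n*\nu\to\tau*\nu$ weakly, because $a\mapsto\int\varphi(ab)\dd\nu(b)$ is bounded and continuous whenever $\varphi$ is.

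We use one fact from descriptive set theory.

\begin{theorem}[{\cite[Theorem 13.1]{Kechris}}]\label{t.polish}
If $E$ is a Borel subset of a Polish space, then there is a finer Polish topology, with the same Borel sets, in which $E$ is both open and closed.
\end{theorem}

Given a Borel set $E\subseteq G$, choose a complete metric $\rho'\leqslant1$ for such a topology and put
\begin{equation}\label{e.rho}
\rho(x,y)=\max\{\rho'(x,y),\,|\mathbf 1_E(x)-\mathbf 1_E(y)|\}.
\end{equation}
This is again a complete metric for the finer topology. It is bounded by $1$, and it equals $1$ whenever $x\in E$ and $y\notin E$. The group operations need not be continuous for $\rho$, but they remain Borel.

\begin{lemma}\label{l.separable}
For every Borel probability measure $\pi$ on $G$, the pseudometric $(x,y)\mapsto\int_G\rho(xg,yg)\dd\pi(g)$ is separable, and its balls are Borel.
\end{lemma}

\begin{proof}
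Since $(G,\rho)$ is separable, $\rho$ is measurable for the product $\sigma$-algebra, and the balls are Borel by Fubini's theorem. Let $M$ be the space of Borel maps $G\to G$ with the pseudometric $\int\rho(f(g),f'(g))\dd\pi(g)$. Sending $x$ to the map $g\mapsto xg$ preserves distances, so it suffices to recall why $M$ is separable. Fix a countable $\rho$-dense set $S$ and a countable algebra generating the Borel sets. Every $f\in M$ is a uniform limit of $S$-valued Borel maps. Each of these agrees, outside a set of arbitrarily small measure, with an $S$-valued map that takes finitely many values and has its level sets in the algebra. There are countably many such maps, and they are dense in $M$ because $\rho\leqslant1$.
\end{proof}

\section{Convolutions of absolutely continuous measures}\label{s.cac}

Write $\AC(H_k)$ for the set of probability measures on $H_k$ that are absolutely continuous with respect to $\vol_k$. The following definition is from \cite{EGLL}.

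\begin{definition}[CAC null]\label{d.cac}
Let $\cX$ be a Carnot-spanning set. Suppose that $\nu_k\in\AC(H_k)$ for $k\geqslant1$, and that for every $m$ the measures $\nu_n*\cdots*\nu_m$ converge weakly as $n\to\infty$. We denote by $\CAC'(\cX)$ the set of limits $\lim_n\nu_n*\cdots*\nu_1$ that arise in this way, and by $\CAC(\cX)$ the set of their left translates. A Borel set $E$ is \emph{CAC null} if $\mu(E)=0$ for all Carnot-spanning sets $\cX$ and all $\mu\in\CAC(\cX)$.
\end{definition}

\begin{theorem}\label{t.main}
In every infinite-dimensional Carnot group, the Aronszajn null Borel sets are exactly the CAC null Borel sets.
\end{theorem}

This is \cite[Theorem 5.3]{EGLL} in the general form given in the introduction of that paper, with no hypothesis on the commutator subgroup. We begin with the harder direction.

\begin{theorem}\label{t.construction}
Let $\cX$ be a Carnot-spanning set, let $E\notin\cA(\cX)$ be Borel, and let $0<\eta<1$. Then there are $x\in E$ and $\mu\in\CAC'(\cX)$ with $\mu(x^{-1}E)\geqslant1-\eta$.
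\end{theorem}

\begin{proof}
Let $\rho$ be the metric \eqref{e.rho}. For $n\geqslant0$ put
\[
\pi_n=\lambda_n*\cdots*\lambda_1,\qquad\rho_n(x,y)=\int_G\rho(xg,yg)\dd\pi_n(g).
\]
An empty convolution is understood to be the point mass at $e$.

\smallskip
\emph{Step 1: the base point.}
By Lemma~\ref{l.separable}, the topology of each $\rho_n$ has a countable base of Borel sets. Let $\cB$ be the union of these bases. By Proposition~\ref{p.finite}(b), the countably many sets
\begin{equation}\label{e.exceptional}
\{x\in B:\lambda_k(x^{-1}B)=0\},\qquad B\in\cB,\ k\geqslant1,
\end{equation}
belong to $\cA(\cX)$, so they do not cover $E$. Fix $x\in E$ outside all of them. Every open $\rho_n$-ball centered at $x$ contains some $B\in\cB$ with $x\in B$. Consequently, the set
\[
T_n(r)=\{h\in H_{n+1}:\rho_n(xh,x)<r\}
\]
has positive $\lambda_{n+1}$-measure for all $n\geqslant0$ and $r>0$.

\smallskip
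\emph{Step 2: the factors.}
We choose $\nu_n\in\AC(H_n)$ recursively, in such a way that $\mu_n=\nu_n*\cdots*\nu_1$ satisfies $\mu_n\leqslant C_n\pi_n$ for some constant $C_n$. Start with $C_0=1$. Given $\mu_n$ and $C_n$, put $T=T_n(2^{-n-1}\eta/C_n)$ and
\[
\nu_{n+1}=\frac{\lambda_{n+1}|_T}{\lambda_{n+1}(T)},\qquad C_{n+1}=\frac{C_n}{\lambda_{n+1}(T)}.
\]
Then $\mu_{n+1}\leqslant C_{n+1}\pi_{n+1}$. Moreover,
\begin{equation}\label{e.key}
\int_G\int_G\rho(xhg,xg)\dd\mu_n(g)\dd\nu_{n+1}(h)\leqslant2^{-n-1}\eta,
\end{equation}
because the inner integral is at most $C_n\rho_n(xh,x)$ and $\nu_{n+1}$ is carried by $T$.

\smallskip
\emph{Step 3: the limit.}
Take independent $\xi_n$ with laws $\nu_n$, and set $Z_0=x$ and $Z_n=x\xi_n\cdots\xi_1$. The left side of \eqref{e.key} is $\mathbb E\,\rho(Z_{n+1},Z_n)$, so
\[
\mathbb E\sum_{n=0}^\infty\rho(Z_{n+1},Z_n)\leqslant\eta.
\]
Since $\rho$ is complete, $Z_n$ converges almost surely to a random point $Z$. The convergence holds for $\rho$, and hence also in the original topology. In that topology, for every $m$,
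\[
\xi_n\cdots\xi_m=x^{-1}Z_n(\xi_{m-1}\cdots\xi_1)^{-1}
\]
converges almost surely as $n\to\infty$, so its law $\nu_n*\cdots*\nu_m$ converges weakly. Thus the law $\mu$ of $x^{-1}Z$ belongs to $\CAC'(\cX)$. Finally, $\rho(x,Z)=1$ whenever $Z\notin E$, and therefore
\[
1-\mu(x^{-1}E)=\mathbb P(Z\notin E)\leqslant\mathbb E\,\rho(x,Z)\leqslant\eta.\qedhere
\]
\end{proof}

The other direction is an application of Fubini's theorem.

\begin{lemma}\label{l.vanish}
If $N$ is $H_k$-null for some $k$, then $\mu(N)=0$ for every $\mu\in\CAC(\cX)$.
\end{lemma}

\begin{proof}
Left translates of $N$ are $H_k$-null, so we may assume that $\mu\in\CAC'(\cX)$, with factors $\nu_n$. Then $\mu=\tau*\nu_k*\sigma$, where $\tau=\lim_n\nu_n*\cdots*\nu_{k+1}$ and $\sigma=\nu_{k-1}*\cdots*\nu_1$. Hence
\[
\mu(N)=\int_G\int_{H_k}\nu_k(a^{-1}Nb^{-1})\dd\sigma(b)\dd\tau(a).
\]
The integrand is zero, since $\vol_k(a^{-1}Nb^{-1})=\vol_k(a^{-1}N)=0$ for $b\in H_k$.
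\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix a Carnot-spanning set $\cX$ and a Borel set $E$. If $E\in\cA(\cX)$, then every measure in $\CAC(\cX)$ vanishes on $E$, by Proposition~\ref{p.finite}(a) and Lemma~\ref{l.vanish}. If $E\notin\cA(\cX)$, then some measure in $\CAC(\cX)$ charges $E$, by Theorem~\ref{t.construction}. Letting $\cX$ vary proves the theorem.
\end{proof}

\section{Prescribed families of measures}\label{s.families}

The factors constructed above depend on $E$. In \cite[Theorem 5.5]{EGLL} they are selected from families specified beforehand, which is useful when one wants them to be Gaussian. Our proof gives this refinement too, once positive measure is replaced by density one in Step~1.

The balls $U_r=\{h\in H_k:d(e,h)<r\}=\delta_r(U_1)$ satisfy $\vol_k(U_r)=cr^Q$, where $0<c<\infty$ and $Q$ is the homogeneous dimension of $H_k$. So $\vol_k$ is a doubling measure on $(H_k,d)$, and almost every point of a Borel subset of $H_k$ is a density point of it \cite[Theorem 1.8]{Heinonen}. We consider families $\nu_k^\epsilon\in\AC(H_k)$, $\epsilon>0$, such that
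\begin{equation}\label{e.family}
\lim_{\epsilon\to0}\nu_k^\epsilon(A)=1\quad\text{for every Borel $A\subseteq H_k$ with density point $e$.}
\end{equation}
As observed in \cite{EGLL}, the dilates $\nu_k^\epsilon=(\delta_\epsilon)_*\nu$ of any $\nu\in\AC(H_k)$ form such a family. Indeed, for fixed $R$ we have
\[
\vol_k(U_R\setminus\delta_{1/\epsilon}(A))=\epsilon^{-Q}\vol_k(U_{\epsilon R}\setminus A)\to0.
\]
Hence $\liminf_{\epsilon\to0}\nu_k^\epsilon(A)\geqslant\nu(U_R)$, which tends to $1$ as $R\to\infty$.

\begin{theorem}\label{t.families}
Suppose that a family satisfying \eqref{e.family} is given for each $k$. Then the measure $\mu\in\CAC'(\cX)$ in Theorem~\ref{t.construction} can be taken of the form $\lim_n\nu_n^{\epsilon_n}*\cdots*\nu_1^{\epsilon_1}$, with suitable $\epsilon_n>0$.
\end{theorem}

\begin{proof}
In Step~1, replace each set \eqref{e.exceptional} by
\[
N=\{x\in B:e\text{ is not a density point of }x^{-1}B\cap H_k\}.
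\]
This set is Borel, since density one can be tested along the radii $2^{-j}$. For any $y\in G$, the set $y^{-1}N\cap H_k$ consists of the points of $y^{-1}B\cap H_k$ that are not density points of it. So $N$ is $H_k$-null, and $N\in\cA(\cX)$ by Proposition~\ref{p.finite}(b). Step~1 now gives $x\in E$ such that $e$ is a density point of every $T_n(r)\subseteq H_{n+1}$.

In Step~2, suppose that $\nu_i=\nu_i^{\epsilon_i}$ has been chosen for $i\leqslant n$, and put $\theta=2^{-n-1}\eta/3$. Since $\nu_i\ll\lambda_i$ for each $i$, the measure $\mu_n$ has a density $f$ with respect to $\pi_n$. Choose $C>0$ with $\int(f-C)^+\dd\pi_n\leqslant\theta$. The inner integral in \eqref{e.key} is then at most $\min\{1,\,C\rho_n(xh,x)+\theta\}$. By \eqref{e.family} there is $\epsilon_{n+1}>0$ such that $\nu_{n+1}=\nu_{n+1}^{\epsilon_{n+1}}$ gives mass at least $1-\theta$ to $T_n(\theta/C)$. The double integral is then at most $3\theta$, so \eqref{e.key} holds. Step~3 is unchanged.
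\end{proof}

\section{Heat kernel measures}\label{s.heat}

Let $W$ be a separable real Banach space, let $\bC$ be a finite-dimensional real vector space with Lebesgue measure $m$, and let $\omega:W\times W\to\bC$ be a continuous, surjective, skew-symmetric bilinear map. The associated \emph{Heisenberg-like group} \cite{DG} is $G=W\times\bC$ with
\[
(w,c)(w',c')=\bigl(w+w',\,c+c'+\tfrac12\omega(w,w')\bigr),\qquad\delta_t(w,c)=(tw,t^2c).
\]
For small $\kappa>0$ the gauge $\max\{\|w\|,\kappa|c|^{1/2}\}$ makes $G$ an infinite-dimensional Carnot group, with $V_1(G)=W\times\{0\}$. For $X_i=(w_i,0)$ we have $H_k=W_k\times\bC_k$, where $W_k$ is spanned by $w_1,\ldots,w_k$ and $\bC_k$ by $\omega(W_k\times W_k)$. The sequence $(X_i)$ is Carnot-spanning exactly when $\bigcup_kW_k$ is dense, and then $\bC_k=\bC$ for large $k$.

Let $\gamma$ be a non-degenerate centered Gaussian measure on $W$. This means that every nonzero $f\in W^*$ has a centered normal law of positive variance under $\gamma$. If $(b_t)$ is the Brownian motion on $W$ for which $b_1$ has law $\gamma$, then the \emph{heat kernel measure} $\nu_\gamma$ is the law of $\bigl(b_1,\frac12\int_0^1\omega(b_t,\mathrm db_t)\bigr)$.

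\begin{definition}[Heat kernel null]
A Borel set $E\subseteq G$ is \emph{heat kernel null} if $\nu_\gamma(x^{-1}E)=0$ for all such $\gamma$ and all $x\in G$.
\end{definition}

\begin{theorem}\label{t.heat}
In every infinite-dimensional Heisenberg-like group, the Aronszajn null Borel sets are exactly the heat kernel null Borel sets.
\end{theorem}

As in \cite[Sections 6 and 7]{EGLL}, we pass through the Gauss--Haar measures $\gamma\times m$, using the following result of Driver, Eldredge and Melcher.

\begin{theorem}[{\cite[Corollaries 4.7 and 4.8]{DEM}}]\label{t.dem}
The measures $\nu_\gamma$ and $\gamma\times m$ have the same null sets.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.heat}]
Let $E$ be Aronszajn null, and fix $\gamma$ and $x$. We argue as in \cite{Phelps,EGLL}. The Cameron--Martin space of $\gamma$ is a dense linear subspace of $W$, and translations by its elements preserve $\gamma$-null sets \cite{Bogachev}. Choose a sequence $(w_i)$ in it that is dense in $W$, put $X_i=(w_i,0)$, and write $x^{-1}E=\bigcup_iE_i$ with $E_i\in\cA(X_i)$. By Fubini's theorem,
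\[
\int_\R(\gamma\times m)\bigl(E_i\,\delta_{-t}(X_i)\bigr)\dd t=0.
\]
Right translation by $\delta_t(X_i)$ shifts the first coordinate by $tw_i$ and acts on the fibers by translations, so it preserves $(\gamma\times m)$-null sets. Hence every $E_i$ is $(\gamma\times m)$-null, and $\nu_\gamma(x^{-1}E)=0$ by Theorem~\ref{t.dem}.

Conversely, let $E\notin\cA(\cX)$ for some Carnot-spanning set $\cX$. Apply Theorem~\ref{t.families} to the dilates of a non-degenerate centered Gaussian measure on each vector space $H_k$. We obtain $x\in E$ and $\mu\in\CAC'(\cX)$ with $\mu(x^{-1}E)>0$. Let $\gamma$ be the image of $\mu$ under the projection $G\to W$, which is a continuous homomorphism. For nonzero $f\in W^*$, the law $f_*\gamma$ is the weak limit of the laws of the partial sums of independent centered normal variables. The $k$th variable has positive variance as soon as $f|_{W_k}\neq0$. So $\gamma$ is a non-degenerate centered Gaussian measure.

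By Theorem~\ref{t.dem}, it remains to check that $\mu\ll\gamma\times m$. Let $A$ be a $(\gamma\times m)$-null Borel set, and let $S$ be the Borel set of those $w$ for which $m(\{c:(w,c)\in A\})>0$. Then $\mu(S\times\bC)=\gamma(S)=0$. The set $A'=A\setminus(S\times\bC)$ meets every fiber $\{w\}\times\bC$ in a null set, and so do its left translates. If $k$ is so large that $H_k=W_k\times\bC$, then $A'$ is $H_k$-null by Fubini's theorem. Lemma~\ref{l.vanish} gives $\mu(A')=0$, and hence $\mu(A)=0$.
\end{proof}

When $\bC=\{0\}$ we have $\nu_\gamma=\gamma$, and Theorem~\ref{t.dem} is not needed. In that case the argument proves Cs\"ornyei's theorem that Aronszajn null and Gaussian null sets coincide.

\section{Open questions}\label{s.questions}

Two of the problems in \cite[Section 8]{EGLL} bear directly on the arguments above, and neither is settled here. First, inner regularity and Theorem~\ref{t.main} show that a Borel set is Aronszajn null as soon as its compact subsets are. A direct proof of this fact was requested there as a way of dispensing with the tree of Borel sets. Our argument dispenses with the tree by other means and does not supply such a proof. Second, Theorem~\ref{t.heat} is conjectured there for stratified Banach--Lie groups of any step with finite-dimensional commutator subgroup. Our proof depends on Theorem~\ref{t.dem}, which concerns step two.

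\end{document}
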